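\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Willmore spheres and tori]{A short proof of the classification of Willmore spheres and of Willmore tori with non-trivial normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A branched Willmore sphere in $S^4$, or a branched Willmore torus with
non-trivial normal bundle, comes from a minimal surface in $\R^4$ or
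from a holomorphic curve in $\CP^3$, and its Willmore sequence has at
most two members. We derive this theorem of Leschke and Pedit from one
degree count and one curvature identity, with no iterated transforms,
energy estimates or spectral parameter. We also determine exactly where
the mean curvature spheres of a B\"acklund transform extend across its
branch points, and show by a local example that they need not.
\end{abstract}

\maketitle

\section{Introduction}

Many classification results for surfaces of low genus are proved by
counting the zeros of holomorphic bundle maps. The theorem of Eells and
Wood \cite{EW} on harmonic maps into the $2$-sphere is of this kind. For
harmonic maps into Grassmannians one composes such bundle maps along a
closed circuit to obtain a holomorphic differential \cite{BW}. On a
sphere the differential vanishes. On a torus it either vanishes or has no
zeros, and in the second case all line bundles in the circuit have the
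same degree.

For Willmore spheres in $S^3$ and $S^4$, holomorphic differentials lead to
the classification by Bryant \cite{Bryant}, Ejiri \cite{Ejiri}, Musso
\cite{Musso} and Montiel \cite{Montiel}: these spheres are inverted
minimal surfaces or twistor projections of holomorphic curves. Leschke,
Pedit and Pinkall \cite{LPP} proved the same for tori with non-trivial
normal bundle. Their degree count leaves one case open, which they exclude
by studying the monodromy of a loop of flat connections with the
quaternionic Pl\"ucker formula. Bohle \cite{Bohle} extended that method to
constrained Willmore tori. Leschke and Pedit \cite{LP} treated spheres and
tori together, allowing branch points across which the mean curvature
spheres extend smoothly; see also \cite{Leschke}. They iterate the
B\"acklund transformation and bound the length of the resulting
\emph{Willmore sequence} in terms of the Willmore energy. This requires a
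regularity theorem at the branch points of every new surface.

Here we prove their classification \cite[Thm.~3.1]{LP} by working with the
given surface alone. Its mean curvature sphere congruence splits the
trivial connection on $V=M\times\H^2$ as $d=\nabla+A+Q$, and its two
B\"acklund transforms are the line bundles $\tilde L=\ker A$ and
$\hat L=\im Q$. In the case left open by the degree count,
$V=\tilde L\oplus\hat L$, and the degree of $\tilde L$ is $3/2$ times the
normal bundle degree. But the curvature
\[
R^\nabla=-A\wedge A-Q\wedge Q
\]
maps $\tilde L$ into $\hat L$, and it follows that the connection induced
on $\tilde L$ is flat. Hence the normal bundle is trivial. This
observation, Lemma~\ref{lem:flat}, is the new step. It replaces both the
monodromy analysis of \cite{LPP} and the sequence construction of
\cite{LP}. The holomorphic bundle maps, the degree count and the treatment
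of the case $AQ=0$ are those of \cite{BFLPP} and \cite{LPP}. We include
their proofs, and take for granted only the basic description of mean
curvature spheres and of the Willmore equation.

The classification is complete at the end of Section~\ref{sec:class}.
Section~\ref{sec:branch}, which is not needed for it, concerns the
regularity theorem \cite[Thm.~2.1]{LP}. That theorem asserts that the mean
curvature spheres of a B\"acklund transform always extend smoothly across
its branch points. We prove it directly outside an explicit exceptional
set, show that it fails at every point of that set, and give a Willmore
disc for which the set is not empty. Thus the regularity theorem needs an
additional hypothesis, while the classification holds as stated. We do not
address the analogue in higher genus conjectured in \cite{LPP}.

\section{The B\"acklund transforms}\label{sec:transforms}

We use the quaternionic model of \cite{BFLPP}. Let $M$ be a connected
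Riemann surface with canonical bundle $K$, and write $*\omega=\omega\circ J$
for $1$-forms. A map $f\colon M\to S^4=\HP^1$ is a quaternionic line
subbundle $L$ of $V=M\times\H^2$. Its derivative is $\delta=\pi d|_L$,
where $\pi\colon V\to V/L$ is the projection. A congruence of oriented
$2$-spheres is a smooth $S\in\Gamma(\End(V))$ with $S^2=-1$, the points of
the sphere $S(p)$ being the lines stable under $S(p)$. It decomposes the
trivial connection as $d=\nabla+A+Q$, where $\nabla S=0$ and the
\emph{Hopf fields} $A$ and $Q$ satisfy
\begin{equation}\label{eq:type}
*A=SA=-AS,\qquad *Q=-SQ=QS,\qquad dS=2*(Q-A).
\end{equation}
It is the \emph{mean curvature sphere congruence} of $f$ if
\begin{equation}\label{eq:mcs}
SL=L,\qquad *\delta=S\delta=\delta S,\qquad \im A\subset L\subset\ker Q.
\end{equation}
Every conformal immersion has exactly one such congruence
\cite[Thm.~2]{BFLPP}; the sphere $S(p)$ shares its tangent plane and mean
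curvature vector with $f$ at $p$. As in \cite{LP}, a \emph{branched
Willmore surface} is a non-constant conformal map $f$ whose mean curvature
sphere congruence is smooth on all of $M$ and satisfies the
Euler--Lagrange equation
\begin{equation}\label{eq:willmore}
d*A=d*Q=0.
\end{equation}

From now on $V$ is regarded as a complex bundle by right multiplication
with $i$, and types of forms refer to this complex structure. An
$S$-stable quaternionic subbundle or quotient $U$ of $V$ splits into the
$\pm i$ eigenbundles $U_\pm$ of $S$. Multiplication by $j$ interchanges
them antilinearly, so a quaternionic linear map on $U$ is determined by its
restriction to either one. For compact $M$ we put
$\deg U=\deg U_+=-\deg U_-$. The normal bundle of $f$ is
$\Hom_\C(L_-,(V/L)_+)$, of degree
\[
v=\deg L+\deg V/L=\deg V.
\]

By \eqref{eq:type} the Hopf fields interchange $V_+$ and $V_-$. The
restrictions $A|_{V_-}$ and $Q|_{V_+}$ have type $(1,0)$, and the other two
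have type $(0,1)$. In particular $A\wedge Q=Q\wedge A=0$, and the part of
$d^2=0$ which commutes with $S$ reads
\begin{equation}\label{eq:curv}
R^\nabla=-A\wedge A-Q\wedge Q.
\end{equation}
Give $V_\pm$ the holomorphic structures $\delbar=\nabla^{0,1}$. The part of
\eqref{eq:willmore} which anticommutes with $S$ gives
$d^\nabla A=d^\nabla Q=0$, so that
\[
A\colon V_-\to KV_+\qquad\text{and}\qquad Q\colon V_+\to KV_-
\]
are holomorphic. Both maps have rank at most one by \eqref{eq:mcs}. If
$A\not\equiv0$, the kernel of the first extends across its zeros to a
holomorphic line subbundle $\tilde L_-\subset V_-$. If $Q\not\equiv0$, the
image of the second extends to a holomorphic line subbundle
$\hat L_-\subset V_-$. Their quaternionic spans are $S$-stable and satisfy
\[
\tilde L\subset\ker A,\qquad \im Q\subset\hat L.
\]
The corresponding maps $\tilde f,\hat f\colon M\to S^4$ are the
\emph{forward} and \emph{backward B\"acklund transforms} of $f$. We write
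$\tilde\delta=\tilde\pi d|_{\tilde L}$ for the derivative of $\tilde f$.

\begin{lemma}\label{lem:hol}
Let $U\subset V$ be a quaternionic line subbundle which is stable under
$S$, $A$ and $Q$, let $\delta_U=\pi_Ud|_U$ be its derivative, and fix a
sign. Then $U_\pm\subset V_\pm$ is holomorphic if and only if
$*\delta_U=\pm S\delta_U=\pm\delta_US$. In this case
$\delta_U\colon U_\pm\to K(V/U)_\pm$ is holomorphic.
\end{lemma}

\begin{proof}
By stability $\delta_U=\pi_U\nabla|_U$, which commutes with $S$. Both
conditions therefore say that $\delta_U$ has type $(1,0)$ on $U_\pm$. If
they hold and $\psi$ is a local holomorphic section of $U_\pm$, then
$\nabla_{\bar z}\nabla_z\psi=R^\nabla(\partial_{\bar z},\partial_z)\psi$
lies in $U$ by \eqref{eq:curv}. Hence $\pi_U\nabla_z\psi$ is holomorphic.
\end{proof}

In particular $L_+$ and $\delta\colon L_+\to K(V/L)_+$ are holomorphic.
The next lemma deals with B\"acklund transforms that never meet.

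\begin{lemma}\label{lem:flat}
If $V=\tilde L\oplus\hat L$, then the complex line bundle $\tilde L_-$ has
a flat connection. For compact $M$ it follows that $\deg\tilde L=0$.
\end{lemma}

\begin{proof}
With respect to $V_-=\tilde L_-\oplus\hat L_-$ write
\[
\nabla=\begin{pmatrix}D&\beta\\ \alpha&D'\end{pmatrix}.
\]
Both summands are holomorphic, so $\alpha$ and $\beta$ have type $(1,0)$.
The upper left entry of $R^\nabla$ is thus $R^D+\beta\wedge\alpha=R^D$.
This entry vanishes by \eqref{eq:curv}, because $A$ annihilates $\tilde L$
and $Q$ takes values in $\hat L$.
\end{proof}

It remains to count degrees.

\begin{theorem}\label{thm:three}
Let $f\colon M\to S^4$ be a compact branched Willmore surface of genus
zero, or of genus one with $v\neq0$. Then $A\equiv0$, or $Q\equiv0$, or
$\tilde f$ and $\hat f$ are the same constant map.
\end{theorem}

\begin{proof}
Suppose that none of these holds. If $\hat L\not\equiv\tilde L$, let
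$\tau\colon\hat L_-\to(V/\tilde L)_-$ be the projection. If
$\hat L\equiv\tilde L$, this bundle is stable under $A$ and $Q$, and we let
$\tau=\tilde\delta$, which is holomorphic by Lemma~\ref{lem:hol}. Omitting
factors of $K$, we obtain in both cases a circuit
\[
L_+\xrightarrow{\ \delta\ }(V/L)_+\xrightarrow{\ Q\ }\hat L_-
\xrightarrow{\ \tau\ }(V/\tilde L)_-\xrightarrow{\ A\ }L_+
\]
of non-zero holomorphic maps between line bundles. Their composition is a
non-zero holomorphic section of $K^3$ or $K^4$, which is impossible in
genus zero.

In genus one $K$ is trivial and this section has no zeros. All four maps
are then isomorphisms, and the four line bundles have a common degree
$\ell$. Hence
\[
v=2\ell,\qquad \deg\hat L=-\ell,\qquad
\deg\tilde L=v-\deg V/\tilde L=3\ell.
\]
If $\hat L\equiv\tilde L$, then $3\ell=-\ell$. Otherwise the invertibility
of $\tau$ means that $V=\tilde L\oplus\hat L$, and Lemma~\ref{lem:flat}
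gives $3\ell=0$. Either way $v=0$, a contradiction.
\end{proof}

\section{Willmore spheres and tori}\label{sec:class}

The three alternatives of Theorem~\ref{thm:three} have a well-known
geometric meaning \cite{BFLPP,LPP,LP}, which we now verify.

Suppose that $\tilde f=\hat f$ is a constant, which we call $\infty$. As
$\tilde L$ is $S$-stable, each sphere $S(p)$ contains $\infty$ and is
therefore a plane in $\R^4=S^4\setminus\{\infty\}$. So $f$ has zero mean
curvature in $\R^4$, and it is a branched minimal surface with ends at the
points of $f^{-1}(\infty)$. If $f$ is immersed at such a point $z=0$, the
minimal surface is $h/|h|^2$ for a smooth immersion $h$ with $h(0)=0$, and
so has the form $c(\arg z)/|z|+O(1)$. A harmonic function of this form has
a simple pole and no logarithmic term, which means that the end is planar.

The operator $d^{0,1}$ equals $\delbar+A$ on $V_+$ and $\delbar+Q$ on
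$V_-$. If $A\equiv0$, it preserves $L_+$. Thus $L_+\subset M\times\C^4$ is
a holomorphic curve in $\CP^3$, and $L=L_+\H$ is its twistor projection.
If $Q\equiv0$, it preserves the rank three bundle $L_+\oplus V_-$, which
contains $L$. The annihilator of this bundle is a holomorphic curve in the
dual $\CP^3$ with twistor projection $L^\perp\subset V^*$. Under the
standard identification $V^*\cong V$, the dual surface $L^\perp$ is $f$
followed by the antipodal map. So $f$ is again a twistor projection, now
for the opposite orientation of $S^4$.

The \emph{Willmore sequence} of $f$ consists of $f$ and its iterated
forward and backward transforms. It stops in a given direction when the
relevant Hopf field vanishes identically or the next transform is
constant. To find it in our three cases, note that all of them have
$AQ\equiv0$. Whenever $AQ\equiv0$, each transform $U=\tilde L$ or
$U=\hat L$ that is defined satisfies
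\[
\im Q\subset U\subset\ker A .
\]
Lemma~\ref{lem:hol} then gives $*\delta_U=-S\delta_U=-\delta_US$. Passing
from $S$ to $-S$ interchanges the Hopf fields, so the pair $(U,-S)$
satisfies \eqref{eq:mcs} and \eqref{eq:willmore}. Hence $U$ is either
constant or a branched Willmore surface with
\begin{equation}\label{eq:dual}
S_U=-S,\qquad A_U=Q,\qquad Q_U=A.
\end{equation}
If $A\equiv0$, then $f$ has no forward transform, and by \eqref{eq:dual} a
non-constant $\hat f$ has no backward transform. If $Q\equiv0$, the same
holds with the directions reversed. If $\tilde f=\hat f$ is constant, $f$
is the only member of its sequence. Together with
Theorem~\ref{thm:three}, this proves Theorems~2.2 and~3.1 of \cite{LP}.

\begin{theorem}\label{thm:class}
Let $f\colon M\to S^4$ be a compact branched Willmore surface which has
genus zero, or has genus one and non-trivial normal bundle. Then $f$ is an
inverted minimal surface in $\R^4$ or, for one of the two orientations of
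$S^4$, the twistor projection of a holomorphic curve in $\CP^3$. In the
first case every end at which $f$ is immersed is planar. The Willmore
sequence of $f$ terminates in both directions and has at most two members.
\end{theorem}

\section{Mean curvature spheres at branch points}\label{sec:branch}

Now let $M$ be any connected Riemann surface. We ask whether a
non-constant B\"acklund transform of a branched Willmore surface has a
smooth mean curvature sphere congruence. For $AQ\equiv0$ it does, by
\eqref{eq:dual}. Otherwise $\tilde\pi Q$ has isolated zeros, and we define,
using any bundle metrics,
\[
Z=\Bigl\{p\in M:\ \lim_{p'\to p}\,
\frac{|\tilde\delta(p')|}{|\tilde\pi Q(p')|}=0\Bigr\}.
\]

\begin{theorem}\label{thm:ext}
Let $f$ be a branched Willmore surface with $AQ\not\equiv0$. Then
$\tilde f$ is non-constant, and $Z$ is a closed set of branch points of
$\tilde f$ at which $\tilde f=f$. On $M\setminus Z$ the map $\tilde f$ is a
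branched Willmore surface, with $\tilde S=-S$ on $V/\tilde L$ and
$\tilde Q=A$. Near every point of $Z$ the congruence $\tilde S$ is
unbounded.
\end{theorem}

\begin{proof}
Choose a local coordinate $z$ and holomorphic frames $\phi$ of
$\tilde L_-$, $\chi$ of $(V/L)_+$ and $\epsilon$ of $(V/\tilde L)_-$.
Regarding $Q$ as defined on $V/L$, write
\[
\tilde\pi Q_z\chi=\epsilon q,\qquad
\tilde\pi\nabla_z\phi=\epsilon t,\qquad
\pi Q_{\bar z}\phi=\chi u.
\]
The function $q$ is holomorphic and not identically zero. By
\eqref{eq:curv} we have
$\nabla_{\bar z}\nabla_z\phi=Q_zQ_{\bar z}\phi$, so $t_{\bar z}=qu$. If $w$
is a smooth local solution of $w_{\bar z}=u$, then $t-qw$ is holomorphic.
Thus $r=t/q$ is the sum of a smooth and a meromorphic function. Away from
the zeros of $q$,
\begin{equation}\label{eq:xi}
\tilde\delta\phi=\tilde\pi(\nabla+Q)\phi=\tilde\pi Q\xi,
\qquad\text{where}\quad \xi=\chi r+\pi\phi .
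\end{equation}
The two summands of $\xi$ lie in different eigenbundles of $S$, so $\xi$
can vanish only where $L=\tilde L$. By \eqref{eq:xi},
$*\tilde\delta=-S\tilde\delta$, and $\tilde f$ is conformal. Since
$*\delta=S\delta$ and $\delta$ has isolated zeros, $L$ and $\tilde L$
cannot agree on an open set. Consequently $\tilde f$ is immersed on an
open dense set.

On that set $\tilde S$ exists, and we compare it with $S$ as in
\cite[Thm.~7]{BFLPP}. From $*\tilde\delta=-S\tilde\delta$ we get
$\tilde S=-S$ on $V/\tilde L$. Hence $B=S+\tilde S$ takes values in
$\tilde L$, and by \eqref{eq:type}
\begin{equation}\label{eq:dB}
dB-2*(Q-\tilde A)=2*(\tilde Q-A).
\end{equation}
Apply $\tilde\pi$. The left side becomes $\tilde\delta B-2\tilde\pi{*Q}$
and satisfies $*\omega=-S\omega$, while the right side satisfies
$*\omega=S\omega$. So both vanish, and
\begin{equation}\label{eq:B}
\tilde\delta B=2\tilde\pi QS.
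\end{equation}
In particular $BL=0$, that is, $\tilde S=-S$ on $L$. Next restrict
\eqref{eq:dB} to $L$. The left side becomes $-B\delta+2{*\tilde A}$ and
satisfies $*\omega=\omega S$, while the right side satisfies
$*\omega=-\omega S$. Thus $\tilde Q-A$ vanishes on $L$. It also vanishes
on $\tilde L$, so $\tilde Q=A$. Therefore $d*\tilde A=d*\tilde Q=0$.

By \eqref{eq:xi} and \eqref{eq:B}, the map $B\colon V/L\to\tilde L$ is
given by
\[
BS\xi=-2\phi .
\]
If $r$ has a pole at $p$, then $1/r$ is smooth and $\xi r^{-1}$ is a smooth
frame of $V/L$ near $p$, so $B$ extends smoothly. The same is true if $r$
is smooth at $p$ and $\xi(p)\ne0$. In both cases the identities for
$\tilde S=B-S$ persist by continuity. In the remaining case $\xi(p)=0$ and
$B$ is unbounded near $p$. By \eqref{eq:xi} this is exactly the case
$p\in Z$.
\end{proof}

The dual surface $L^\perp$ has congruence $S^*$ and Hopf fields
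$A^\perp=-Q^*$, $Q^\perp=-A^*$. Applying the theorem to it gives the
corresponding result for $\hat f$, with $\hat S=-S$ on $\hat L$ and
$\hat A=Q$. The exceptional set can be non-empty even if $f$ is immersed.

\begin{example}
Write $O_k$ for a smooth term vanishing to order $k$ at the origin. The
Willmore equation for a graph $\zeta\mapsto\zeta+jh(\zeta)$ in
$\H=\C\oplus j\C$ is an analytic elliptic system of fourth order. By the
Cauchy--Kovalevskaya theorem it has a local solution with
$h=\zeta^2+\zeta\bar\zeta^2+O_4$. The induced metric is $|d\zeta|^2+O_2$,
so there is a conformal coordinate $z=\zeta+O_3$. In it the surface is
$g_1+jg_2$, where $g_1=z+O_3$ and $g_2=z^2+z\bar z^2+O_4$. Left
multiplication by $g_1+jg_2$ on $\H=\C^2$ has the matrix
\[
G=\begin{pmatrix}g_1&-\bar g_2\\ g_2&\bar g_1\end{pmatrix},
\qquad\text{and}\qquad
G_z=\begin{pmatrix}1+O_2&-2z\bar z+O_3\\ 2z+O_2&O_2\end{pmatrix}.
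\]
Identify $L$ with $\C^2$ by $x\mapsto(Gx,x)$, and $V/L$ with $\C^2$ by
$\pi(a,b)=a-Gb$. Then $\delta=dG$, so the lines $L_-=\ker G_z$ and
$(V/L)_+=\im G_z$ are spanned, respectively, by
\[
x=(2z\bar z+O_3,\ 1)\qquad\text{and}\qquad y=(1,\ 2z+O_2).
\]

The section $\psi=(Gx,x)$ of $L_-$ has $\psi_z=(Gx_z,x_z)$ with
$x_z=(2\bar z+O_2,0)$. Its components in $V_-$ and $V_+$ are
\[
\nabla_z\psi=O_1,\qquad A_z\psi=c\bar z+O_2,
\]
where the vector $c$ is non-zero because $(1,0)\notin L_-$ at $0$. Since
$A_z$ is holomorphic, $A_z\nabla_{\bar z}\psi=c$ at $0$. Hence $A(0)\neq0$,
and $\tilde L=\ker A=L$ at $0$. Choose the holomorphic frame $\phi$ of
$\tilde L_-$ with $\phi(0)=\psi(0)$. At the origin we then have $Q\phi=0$
and
\[
0=\nabla_z(A_z\psi)=\nabla_z\bigl(A_z(\psi-\phi)\bigr)=-A_z\nabla_z\phi .
\]
Thus $d\phi$ takes values in $\tilde L$ there, that is,
$\tilde\delta(0)=0$.

On the other hand, lift $y$ to a section $\eta=(a,b)$ of $V_+$. Then
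$\pi\eta_z=y_z+G_zb$ does not lie in $(V/L)_+$ at $0$, since
$y_z(0)=(0,2)$. Its component in $(V/L)_-$ is $\pi Q_z\eta$, so
$\tilde\pi Q=\pi Q\neq0$ at $0$. Hence $AQ\not\equiv0$ and $0\in Z$. Indeed,
\eqref{eq:B} shows directly that $\tilde S$ has no continuous extension to
$0$.
\end{example}

\begin{rem}
The example contradicts \cite[Thm.~2.1]{LP} as stated; it is local, and we
make no claim about compact examples. The proof in \cite{LP} writes
$\tilde f$ as two successive $1$-step transforms. Its regularity argument
for one step needs the point at infinity to avoid the B\"acklund transform
of the surface being transformed. This can be arranged in the first step,
but the second step must use the same point at infinity.
\end{rem}

\begin{rem}
The description of terminating sequences in \cite{LP} remains valid in
every genus. By Theorem~\ref{thm:ext} and its dual, a member at which a
sequence stops has $AQ\equiv0$, and so it satisfies one of the alternatives
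of Theorem~\ref{thm:three}. The relations $\tilde Q=A$ and $\hat A=Q$ show
that the two transformations are mutually inverse. The discussion in
Section~\ref{sec:class} therefore describes the whole sequence.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bohle} C.~Bohle, \emph{Constrained Willmore tori in the
$4$-sphere}, J. Differential Geom. \textbf{86} (2010); arXiv:0803.0633.

\bibitem{Bryant} R.~L.~Bryant, \emph{A duality theorem for Willmore
surfaces}, J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem{BFLPP} F.~E.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit and
U.~Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and
quaternions}, Lecture Notes in Math. 1772, Springer, 2002;
arXiv:math/0002075.

\bibitem{BW} F.~E.~Burstall and J.~C.~Wood, \emph{The construction of
harmonic maps into complex Grassmannians}, J. Differential Geom.
\textbf{23} (1986), 255--297.

\bibitem{EW} J.~Eells and J.~C.~Wood, \emph{Restrictions on harmonic maps
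of surfaces}, Topology \textbf{15} (1976), 263--266.

\bibitem{Ejiri} N.~Ejiri, \emph{Willmore surfaces with a duality in
$S^N(1)$}, Proc. London Math. Soc. (3) \textbf{57} (1988), 383--416.

\bibitem{Leschke} K.~Leschke, \emph{Harmonic map methods for Willmore
surfaces}, arXiv:1003.3371.

\bibitem{LP} K.~Leschke and F.~Pedit, \emph{Sequences of Willmore
surfaces}, Math. Z. \textbf{259} (2008), 113--122. Statements are cited
from arXiv:math/0610648.

\bibitem{LPP} K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Willmore tori in
the $4$-sphere with nontrivial normal bundle}, Math. Ann. \textbf{332}
(2005), 381--394; arXiv:math/0312421.

\bibitem{Montiel} S.~Montiel, \emph{Willmore two-spheres in the
four-sphere}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4469--4486.

\bibitem{Musso} E.~Musso, \emph{Willmore surfaces in the four-sphere},
Ann. Global Anal. Geom. \textbf{8} (1990), 21--41.

\end{thebibliography}

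\end{document}
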